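\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.5cm]{geometry}

\def\Z{{\mathbb Z}} \def\R{{\mathbb R}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\def\inc{{\rm i}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of the classification of knotted tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $m\ge2p+q+3$ A.~Skopenkov described, up to an extension, the group of isotopy classes of smooth embeddings $S^p\times S^q\to S^m$.
He conjectured that it is a direct sum of certain groups of framed knots, links and knots.
We give a short proof of his theorem, which proves the conjecture as well.
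We show that knotted tori are in bijection with links $D^{p+1}\times S^q\sqcup S^{p+q}\to S^m$ whose linking coefficient is zero.
The tools are general position, two flows, and the homotopy type of a knot complement.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and earlier work}\label{s:mot}

Haefliger reduced the isotopy classification of knots and links of codimension at least three to homotopy theory \cite{Ha66A,Ha66C}.
The next manifolds to consider are products of two spheres, whose embeddings $S^p\times S^q\to S^m$ are called {\it knotted tori}.
For $2m\ge2p+3q+4$ see \cite{Sk02,Sk06}, and for rational results in lower dimensions see \cite{CRS,MSk}.

In the whole range $m\ge2p+q+3$ the group of knotted tori was described up to an extension by A.~Skopenkov \cite[Theorem 1.2]{Sk15}.
His proof, the only one known to us, first establishes standardization, group structure and smoothing lemmas.
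It then compares an exact sequence for framed knots with the exact sequence of M.~Skopenkov \cite[Theorem 1.6]{MSk}, which is the main result of a separate paper.
We use none of these lemmas and sequences.
Instead we construct one bijection, which also solves the extension problem.

Here is the idea.
By general position the meridian $S^p\times*$ of a knotted torus spans a unique framed disk.
Surgery along this disk gives a knotted $(p+q)$-sphere.
To present the torus as a connected sum of such a sphere and the boundary of a solid torus $D^{p+1}\times S^q$, only one more thing is needed: a normal vector field along a parallel $e\times S^q$.
Pushing the parallel along the field gives a map of $S^q$ to the complement of the sphere.
Every homotopy class of maps comes from exactly one homotopy class of fields.
So there is a canonical choice, for which the linking coefficient vanishes.

Spanning disks and surgery along them appear in \cite{Sk06,CRS,Sk15}.
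Connected sum with a linked sphere, and the relation between normal fields and Zeeman links, are used in \cite{MSk}.
The splitting of Theorem \ref{t:split}, together with the map realizing it, was proposed in \cite[Conjecture 1.3, Remark 1.9.b]{Sk15}; for $p=0$, $q=4k-1$, $m=6k$ this map was shown to be an isomorphism in \cite[\S2]{Sk24}.
As far as we know, Theorem \ref{t:link} and the general case of Theorem \ref{t:split} are new.

\subsection{Statements of main results}\label{s:stat}

All manifolds and maps are smooth.
Let $E^m(N)$ be the set of isotopy classes of embeddings $N\to S^m$.
{\it We assume throughout that $m\ge2p+q+3$}, and write
$$n:=p+q,\quad l:=m-n-1,\quad W:=D^{p+1}\times S^q,\quad T:=S^p\times S^q,\quad e:=(1,0,\dots,0)\in S^p.$$
We also assume that $q\ge1$; for $q=0$ all the groups below vanish by general position.
As usual, we identify isotopy classes of embeddings of $W$ with those of $q$-knots carrying $p+1$ independent normal vector fields ({\it framed knots}).
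The {\it standard embedding} is
$$\inc:\R^{p+1}\times S^q\to S^m\subset\R^{q+1}\times\R^l\times\R^{p+1},\qquad \inc(x,y):=(y,0,x)/\sqrt{1+|x|^2}.$$

{\bf Definition of the sum.}
Let $D^k_\pm\subset S^k$ be the hemispheres given by the sign of the first coordinate.
A map $f$ from a subset of $W$ to $S^m$ is {\it upper} if $f(x,y)=\inc(x,y)$ for $y\in D^q_-$, and $f(x,y)\in\Int D^m_+$ for all other $y$.
Exchanging the signs, we define {\it lower} maps.
Let $f\natural g$ be equal to $f$ for $y\in D^q_+$ and to $g$ for $y\in D^q_-$.
On $E^m(W)$ and on $E^m(T)$ put
$$[f]+[g]:=[f\natural g]\quad\text{for an upper embedding $f$ and a lower embedding $g$}.$$
This is the operation of \cite[\S2.1]{Sk15}, where $g$ is taken upper and then turned over by a rotation.
For $T$ we shall prove that it is well-defined.

\smallskip
We use two classical facts on knots and links.

{\bf (G)} Componentwise connected sum makes the sets of knots, links and partially framed links, whose spheres have codimension at least three, into abelian groups \cite{Ha66A,Ha66C}, \cite[\S1.4]{CFS}.
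Forgetting a component or some framing vectors is a homomorphism.
In particular, we have groups $E^m(S^n)$, $E^m(S^q\sqcup S^n)$, $E^m(W)$ and
$$L:=E^m(W\sqcup S^n).$$

{\bf (C)} The inclusion of a meridian $S^l$ into the complement of an embedded $S^n\subset S^m$ is a homotopy equivalence (by general position and Alexander duality).
The class of the first component of a link in the complement of the second one is the {\it linking coefficient} $\lambda\in\pi_q(S^l)$.
It is a homomorphism on $E^m(S^q\sqcup S^n)$ \cite{Ha66C}, and hence on $L$.

\smallskip
Let $E_U\subset E^m(S^q\sqcup S^n)$ consist of the links with both components unknotted, and put $K:=E_U\cap\ker\lambda$.

\smallskip
{\bf Definition of $\Sigma,r,\sigma,j$ and $E_\#$.}
For a link $\varphi\sqcup g:W\sqcup S^n\to S^m$ let $\Sigma[\varphi\sqcup g]\in E^m(T)$ be the embedded connected sum of $\varphi|_T$ and $g$ along an arc which starts on $\varphi(-e\times S^q)$ and whose interior misses the link.
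(For $p=0$ both components of $T$ are oriented as $S^q$.)
Special cases of $\Sigma$ are

$\bullet$ the restriction $r:E^m(W)\to E^m(T)$;

$\bullet$ the map $\sigma:E_U\to E^m(T)$, which gives the first component its standard framing and then applies $\Sigma$;

$\bullet$ the map $j:E^m(S^n)\to E^m(T)$, which ties a local knot in $\inc|_T$.

The group $E^m(S^n)$ acts on $E^m(T)$ by tying local knots (in $-e\times S^q$ if $p=0$).
Let $q_\#:E^m(T)\to E_\#$ be the quotient map of this action, and put $\sigma_\#:=q_\#\sigma$.

\begin{Theorem}[A.~Skopenkov; proved in \S\ref{s:main}]\label{t:main}
Let $X$ be the kernel of the restriction $\nu':E^m(W)\to E^m(D^p\times S^q)$, and let $q_X:E^m(W)\to E^m(W)/X\cong\im\nu'$ be the quotient map.

(a) There is an exact sequence of abelian groups
$$0\to X\oplus K\xrightarrow{\ \overline\mu\oplus\sigma_\#\ }E_\#\xrightarrow{\ \overline\nu\ }E^m(W)/X\to0
\qquad\text{such that}\qquad\overline\nu q_\#r=q_X.$$
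Here $\overline\nu$ is induced by restriction to $D^p_+\times S^q$.
For $\overline\mu$ one can take either $q_\#r|_X$ or the map used in \cite{Sk15} and recalled in \S\ref{s:app}.

(b) The group $X$ is the sum of $\Z$ and a finite group if

\quad(i) $q=4k-1$ and $m=6k+p$ for some $k\ge p/2+1$, or

\quad(ii) $m=2q+p+1$, and either $q$ is even or $p=0$.

\noindent In all other cases $X$ is finite.
\end{Theorem}

Case (ii) is a correction to \cite{Sk15}, see Remark \ref{r:corr}.
Part (a) is deduced from the next result, and that one from the result after it.

\begin{Theorem}[Splitting; proved in \S\ref{s:main}]\label{t:split}
The following maps are isomorphisms:
$$r\oplus\sigma\oplus j:E^m(W)\oplus K\oplus E^m(S^n)\to E^m(T),\qquad
q_\#r\oplus\sigma_\#:E^m(W)\oplus K\to E_\#.$$
\end{Theorem}

\begin{Theorem}[proved in \S\ref{s:main}]\label{t:link}
The sum is well-defined on $E^m(T)$ and makes it an abelian group.
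The map $(\Sigma,\lambda):L\to E^m(T)\oplus\pi_q(S^l)$ is an isomorphism.
\end{Theorem}

\subsection{A corollary and a remark}

By Haefliger's results, $K=0$ for $2m\ge p+3q+4$, and $E^m(W)$ is the $q$-th homotopy group of the Stiefel manifold $V_{m-q,p+1}$ for $2m\ge3q+4$; see (L) and (D) in \cite[\S1.4]{Sk15}.
So Theorem \ref{t:split} gives the following isomorphism, conjectured in \cite[\S1.3]{Sk15}.

\begin{Corollary}
If $2m\ge p+3q+4$, then $E^m(T)\cong\pi_q(V_{m-q,p+1})\oplus E^m(S^n)$.
\end{Corollary}

\begin{Remark}[on finiteness]\label{r:corr}
In \cite[Theorem 1.2]{Sk15} only case (i) is listed, because the infinite group $\pi_l(S^l)$ is left out when Serre's theorem is applied.
Case (ii) does occur: for $(m,p,q)=(5,0,2)$ we have $X=E^5(D^1\times S^2)\cong\Z$.
For $m\ne2q+p+1$ the two statements coincide.
\end{Remark}

\section{Proofs}

\subsection{Partially thickened embeddings}\label{s:model}

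We write $S^m=\R^m\cup\infty$, where $\infty$ lies on the equator $D^m_+\cap D^m_-$ and off the sphere $S^{n+1}:=\Cl(\im\inc)$.
By general position our embeddings and isotopies may be assumed to miss $\infty$.

\smallskip
{\bf Definition of $M,c,B,S,A,\gamma$} (see Figure \ref{f:W}).
Fix a point $*$ on the equator of $S^q$ and put
$$M:=D^{p+1}\times*,\qquad c:=e\times S^q.$$
Identify $S^q-*$ with $\R^q$ by stereographic projection.
Identify $D^{p+1}-e$ with a half-space by an inversion centred at $e$, so that $-e$ becomes the origin.
Then $W-(M\cup c)$ becomes a half-space $\{u\ge0\}\subset\R^{n+1}$.

In this half-space take a smooth convex body $B$ of revolution about the $u$-axis, which meets $\{u=0\}$ in an $n$-disk $\Delta$ and has a unique highest point $b$.
Put
$$S:=\partial B,\qquad A:=\Cl(W-B).$$
Let $\gamma$ be the arc from $b$ to $c$ along the axis.
Identify $S$ with $S^n$ by a radial projection, so that the orientations of $S$ and $T$ agree on $\Delta$.
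After scaling $B$ down we may assume that it is also star-shaped in the product coordinates $W-M=D^{p+1}\times\R^q$, i.e.\ the rays from some interior point are transverse to $S$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[black!12] (0,0) rectangle (6,3);
\filldraw[fill=white] (0,1.1) -- (0,1.9) .. controls (0,2.7) and (1.9,2.3) .. (1.9,1.5)
  .. controls (1.9,0.7) and (0,0.3) .. (0,1.1);
\draw (0,0) -- (0,3);
\draw[very thick] (0,0) -- (6,0) -- (6,3) -- (0,3);
\draw[very thick] (1.9,1.5) -- (6,1.5);
\node at (0.85,1.5) {$B$}; \node at (-0.35,1.5) {$\Delta$};
\node at (1.6,2.4) {$S$}; \node at (2.15,1.2) {$b$};
\node at (4,1.8) {$\gamma$}; \node at (4,0.7) {$A$};
\node at (6.3,1.5) {$c$}; \node at (3,3.3) {$M$};
\end{tikzpicture}
\caption{$W$ for $p=0$, $q=1$. The top and the bottom are identified, and the vertical sides form $T$.}
\label{f:W}
\end{figure}

{\bf Definition of $E(N,Y)$.}
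Let $N$ be $T$ or $S$, and let $Y\subset W$ be compact.
An {\it embedding of $(N,Y)$} is a smooth map $F:W\to\R^m$ such that

$\bullet$ $F$ is injective on $N\cup Y$ and $F|_N$ is an immersion;

$\bullet$ at each point of $Y$ the differential $dF$ is injective on the whole tangent space of $W$.

An {\it isotopy} is a smooth homotopy through such maps.
Let $E(N,Y)$ be the set of isotopy classes.
Compactness gives the following openness property.

\smallskip
{\bf (O)} An embedding (an isotopy) of $(N,Y)$ is also an embedding (an isotopy) of $(N,Y')$ for some compact neighbourhood $Y'$ of $Y$.

\smallskip
Smooth maps to $\R^m$ can be extended, and two extensions are joined by a linear homotopy.
Hence $E(T,\emptyset)=E^m(T)$ and $E(S,c)=L$, where $F|_c$ is framed by the vectors $\partial F/\partial x_1,\dots,\partial F/\partial x_{p+1}$.
Since $T-A=S-A=\Int\Delta$, we also have $E(T,A)=E(S,A)$.
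So there is a chain of forgetful maps
$$E^m(T)\xleftarrow{1}E(T,M)\xleftarrow{2}E(T,M\cup c)\xleftarrow{3}E(T,A)=E(S,A)\xrightarrow{4}E(S,c\cup\gamma)\xrightarrow{5}L.$$

\begin{Lemma}[General Position; proved in \S\ref{s:gp}]\label{l:gp}
Maps 1 and 5 are bijective.
\end{Lemma}

\begin{Lemma}[Shrinking; proved in \S\ref{s:shr}]\label{l:shr}
Maps 3 and 4 are bijective.
The resulting map $L\to E^m(T)$ is $\Sigma$.
\end{Lemma}

Thus $E(T,M\cup c)$ is identified with $L$, and so $\lambda$ is defined on it.
The next lemma is the key step.

\begin{Lemma}[Vector Field; proved in \S\ref{s:vf}]\label{l:vf}
Map 2 and $\lambda$ together give a bijection $E(T,M\cup c)\to E(T,M)\times\pi_q(S^l)$.
\end{Lemma}

\begin{Lemma}[Sum; proved in \S\ref{s:sum}]\label{l:sum}
Let $a,a'\in L$.

(a) The class $\Sigma a$ has an upper and a lower representative.

(b) If $f$ is any upper representative of $\Sigma a$ and $g$ is any lower representative of $\Sigma a'$, then $[f\natural g]=\Sigma(a+a')$.
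\end{Lemma}

\subsection{Proof of the theorems using Lemmas \ref{l:gp}--\ref{l:sum}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:link}]
By Lemmas \ref{l:gp}--\ref{l:vf} the map $(\Sigma,\lambda)$ is bijective.
In particular, $\Sigma$ is onto.
So by Lemma \ref{l:sum} the sum on $E^m(T)$ is well-defined and $\Sigma$ is additive.
The group axioms pass from $L$ to its image $E^m(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
The homomorphism $L\to E^m(W)\oplus E^m(S^n)$ taking a link to its components has a section: place the components in disjoint balls.
Forgetting the framing maps its kernel to $E_U$.
This map is onto, because an unknot can be given the standard framing.
It is injective, because a framed link whose underlying link is trivial is split, and so is determined by its components.
Thus
$$L=E^m(W)\oplus E_U\oplus E^m(S^n).$$
On these summands $\Sigma$ equals $r$, $\sigma$ and $j$.
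The linking coefficient vanishes on the first and the third, so $\ker\lambda=E^m(W)\oplus K\oplus E^m(S^n)$.
By Theorem \ref{t:link}, $\Sigma$ maps $\ker\lambda$ isomorphically onto $E^m(T)$.

Tying a local knot $g$ takes $\Sigma a$ to $\Sigma(a+g)$.
Hence $E_\#=E^m(T)/\im j$, which gives the second isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}.a for $\overline\mu=q_\#r|_X$]
Identify $E_\#$ with $E^m(W)\oplus K$ by Theorem \ref{t:split}.
The tube in the definition of $\Sigma$ is attached away from $D^p_+\times S^q$.
So restriction to $D^p_+\times S^q$ takes $(\varphi,\kappa)$ to $\nu'\varphi$; that is, $\overline\nu(\varphi,\kappa)=q_X\varphi$.
This map is onto, and its kernel is $X\oplus K$.
\end{proof}

The other choice of $\overline\mu$ is treated in \S\ref{s:app}.

\begin{proof}[Proof of Theorem \ref{t:main}.b]
The map $\nu'$ forgets one framing vector, say the first.
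So an element of $X$ is represented by the standard framed knot whose first vector is replaced by a unit normal field orthogonal to the other $p$ vectors.
Such a field is a map $S^q\to S^l$.
We obtain an epimorphism
$$\mu':\pi_q(S^l)\to X.$$
By \cite{Se53} the group $\pi_q(S^l)$ is finitely generated; it has rank one if $q=l$ or if $l$ is even and $q=2l-1$, and it is finite otherwise.
So only these two cases remain.

If $p=0$, then $\mu'$ is injective: $\omega$ is the linking coefficient of the knot $\mu'\omega$ and its shift along the framing.

If $p\ge1$ and $q=l$ is odd, then $\mu'$ factors through $\pi_l(V_{l+p+1,p+1})\cong\Z_2$, so $X$ is finite.

Let $l$ be even.
For a framed knot $f:S^q\to S^m$ and $y\in S^q$ consider the linear monomorphism $\R^{q+1}\oplus\R^{p+1}\to\R^{m+1}$ which is $df$ on $y^\perp$, takes $y$ to $f(y)$, and is given by the framing on $\R^{p+1}$.
This defines an isotopy invariant with values in $\pi_q(V_{m+1,n+2})$.
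Its value on $\mu'\omega$ is the image of $\omega$ under the inclusion of the fibre of the bundle
$$S^l\to V_{m+1,n+2}\to SO(m+1)/SO(l+1).$$
So $\ker\mu'$ lies in the image of $\pi_{q+1}(SO(m+1)/SO(l+1))$.
Since $l$ is even, the inclusion $SO(l+1)\to SO(m+1)$ induces an isomorphism of rational homotopy groups in degrees at most $\min\{2l,m-1\}$.
In both remaining cases $q+1$ is such a degree.
Hence $\ker\mu'$ is finite and $X$ has rank one.

Finally, $l=2k$, $q=2l-1$ is case (i), and $q=l$ means $m=2q+p+1$.
\end{proof}

\subsection{Proof of the General Position Lemma \ref{l:gp}}\label{s:gp}

Both maps have the form $E(N,Y\cup J)\to E(N,Y)$, where $(N,Y,J)$ is $(T,\emptyset,M)$ or $(S,c,\gamma)$.
In both cases $k:=\dim J\le n$ and $m\ge n+k+2$.
Take a smooth function $\psi$ on $W$ whose zero set is $N\cup Y$, with $d\psi\ne0$ on $N$ and $d\psi=0$ on $Y$.

Let $F_t$ be an isotopy of $(N,Y)$ between embeddings of $(N,Y\cup J)$.
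For an affine map $\alpha:\R^{p+1}\times\R^{q+1}\to\R^m$ put
$$G_t:=F_t+t(1-t)\psi\alpha.$$
This is again an isotopy of $(N,Y)$ from $F_0$ to $F_1$.
It is an isotopy of $(N,Y\cup J)$ unless one of the following happens for some $t\in(0,1)$.

$\bullet$ The differential $dG_t$ is not injective at some $z\in J-Y$.
For given $z,t$ this is a condition of codimension $m-n$ on $\alpha$.
Indeed, if $z\notin N$, then varying $\alpha$ makes $dG_t$ an arbitrary linear map $\R^{n+1}\to\R^m$.
If $z\in N$, then it makes the derivative across $N$ an arbitrary vector, which has to lie in a given $n$-dimensional subspace.
The pair $(z,t)$ has $k+1<m-n$ parameters.

$\bullet$ $G_t(z)=G_t(z')$ for some $z\in J-(N\cup Y)$ and another point $z'\in N\cup Y\cup J$.
For given $z,z',t$ this is a condition of codimension $m$ on $\alpha$.
The triple has at most $k+n+1<m$ parameters.

By Sard's theorem neither happens for almost all $\alpha$.
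This proves injectivity.
The same count for $F+\psi\alpha$ proves surjectivity.
\qed

\subsection{Proof of the Shrinking Lemma \ref{l:shr}}\label{s:shr}

Let $h_t:W\to W$, $t\ge0$, be the flow of a vector field which nowhere points out of $W$.
Suppose that $h_t(N)=N$ and $h_t(A)\subset A$, and put $C:=\bigcap_th_t(A)$.
Then
$$\text{\it the map $E(N,A)\to E(N,C)$ is bijective, with inverse $[F]\mapsto[Fh_t]$ for large $t$.}$$
Indeed, if $F$ is an embedding of $(N,C)$, then by (O) $Fh_t$ is an embedding of $(N,A)$ for all large $t$, and the same holds for isotopies.
Moreover, $Fh_t$ is an isotopy of $(N,C)$ starting at $F$, and it is an isotopy of $(N,A)$ if $F$ is an embedding of $(N,A)$.

\smallskip
{\it Map 3.}
Let $h_t$ be the dilation of the half-space by the factor $\exp t$.
It extends to $W$ as a product of conformal flows on $D^{p+1}$ and $S^q$, and it preserves $T$.
The bodies $h_t(B)$ increase and exhaust the half-space, so $C=M\cup c$.

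\smallskip
{\it Map 4.}
We take a stream going upwards around $B$.
Let $\eta$ be a rotation-invariant field on $S$, directed along the meridians from the origin to $b$ and vanishing only at these two points.
Let $\rho$ be the nearest-point retraction onto $S$ of a small neighbourhood of $S$ in $\R^{n+1}$.
Put
$$\xi:=\chi_1\cdot(\eta\circ\rho)+\chi_2\cdot\partial/\partial u.$$
Here $\chi_1,\chi_2\ge0$ are rotation-invariant, $\chi_1$ is supported in that neighbourhood and equals 1 on $S$, while $\chi_2$ vanishes exactly on $S$ and equals 1 outside a bounded set.
Like $\partial/\partial u$, the field $\xi$ extends smoothly to $W$ and vanishes on $c$.
It is tangent to $S$ and to the axis, $\xi u\ge0$, and $\xi u>0$ off $S\cup c$.
So $h_t(S)=S$ and $h_t(A)\subset A$.

The set $C$ consists of the points whose backward orbit stays in $A$ forever, so $c\cup\gamma\subset C$.
Conversely, take such an orbit outside $c$.
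On it $u$ is monotone and bounded, and $\xi$ is vertical far from $B$, so the orbit stays away from $c$ and its limit set is an invariant subset of $S\cap A$.
All backward orbits in $S-b$ tend to the origin, which is not in $A$.
So our orbit tends to $b$.
Near $b$ the distance to the axis does not decrease in backward time, so the orbit lies in $\gamma$.
Thus $C=c\cup\gamma$.

\smallskip
For large $t$ the last flow moves $T$, inside $A\cup S$, to a hypersurface obtained by joining $S$ to the boundary of a thin solid torus $c\cup\{u\ge\mathrm{const}\}$ by a tube around $\gamma$.
(This is the rotation of a planar picture about the axis.)
So for an embedding $F$ of $(S,A)$ the torus $F|_T$ is the connected sum which defines $\Sigma$ of the link $F|_{c\sqcup S}$.
\qed

\subsection{Proof of the Vector Field Lemma \ref{l:vf}}\label{s:vf}

Let $F$ be an embedding of $(T,M)$.
By (O) it is an embedding of $(T,D^{p+1}\times U)$ for a small closed round disk $U\subset S^q$ centred at $*$.
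Put $Q:=\Cl(S^q-U)$.
Take a smooth convex body $B'\subset D^{p+1}\times\R^q$ which contains a neighbourhood of $D^{p+1}\times Q$ in $W$.
The sphere $S':=\partial B'$ lies in $T\cup(D^{p+1}\times U)$, coincides with $T$ near $e\times Q$, and is embedded by $F$.
Orient it in the same way as $S$.
Put
$$v_F(y):=\frac{\partial F}{\partial x_1}(e,y),\qquad y\in S^q.$$

{\it Step 1. If $F$ is an embedding of $(T,M\cup c)$, then the underlying link of $[F]\in L$ is}
$$(F|_c+\varepsilon v_F)\sqcup F|_{S'}\quad\text{\it for small }\varepsilon>0.\eqno(*)$$
The field $v_F$ points out of $W$, so the first component misses $F(T\cup(D^{p+1}\times U))$.
Two choices of $S'$ are joined by linear interpolation of their radial functions.
Hence the class of $(*)$ depends only on $[F]$.
So we may assume that $F$ is an embedding of $(T,A)$ and that $B'\supset B$.
Since $B$ is star-shaped, radial interpolation gives an isotopy from $F|_{S'}$ to $F|_S$ inside $F(T\cup A)$.
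It misses $F|_c+\varepsilon v_F$.
Now let $\varepsilon$ decrease to zero.

\smallskip
Return to an embedding $F$ of $(T,M)$.
Call a field $v:S^q\to\R^m$ along $F(c)$ {\it admissible} if it is nowhere tangent to $F(T)$ and $v=v_F$ on $U$.
For such $v$ put
$$F_v(x,y):=F(x,y)+\tfrac12(|x|^2-1)(v(y)-v_F(y)).$$
Then $F_v=F$ on $T\cup(D^{p+1}\times U)$ and $v_{F_v}=v$.
So $F_v$ is an embedding of $(T,M\cup c)$, and it is linearly isotopic to $F$ as an embedding of $(T,M)$.

\smallskip
{\it Step 2. The map $v\mapsto\lambda(F_v)$ is a bijection from the set of homotopy classes of admissible fields to $\pi_q(S^l)$.}

The complement $Z:=S^m-F(S')$ is the same for all $F_v$.
By Step 1, $\lambda(F_v)$ is the class of $F|_c+\varepsilon v$ in $Z$.
On $U$ this is a map $s:U\to Z$ independent of $v$.
On $Q$ an admissible field is, up to a contractible choice, a section with prescribed boundary values of the normal sphere bundle of $F(S')$ over $F(e\times Q)$.
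By (C) the inclusion of this bundle $Q\times S^l$ into $Z$ is a homotopy equivalence.
So homotopy classes of such sections correspond bijectively to homotopy classes, relative to $\partial Q$, of extensions of $s|_{\partial Q}$ to maps $Q\to Z$.
These extensions exist because $s|_{\partial Q}$ extends over $U$.
Gluing them to $s$ gives a bijection from their homotopy classes to $\pi_q(Z)=\pi_q(S^l)$.

\smallskip
{\it Step 3.}
Step 2 shows that the map in the lemma is onto.
To prove injectivity, let $F_t$ be an isotopy of $(T,M)$ between embeddings of $(T,M\cup c)$ with $\lambda(F_0)=\lambda(F_1)$.
Choose one $U$ for all $t$.
By the covering homotopy property there is a family $v_t$ of admissible fields for $F_t$ with $v_0=v_{F_0}$.
Then $(F_t)_{v_t}$ is an isotopy of $(T,M\cup c)$ from $F_0$ to $(F_1)_{v_1}$.
So the admissible fields $v_1$ and $v_{F_1}$ for $F_1$ give the same value of $\lambda$.
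By Step 2 they are homotopic, and a homotopy gives an isotopy from $(F_1)_{v_1}$ to $F_1$.
\qed

\subsection{Proof of the Sum Lemma \ref{l:sum}}\label{s:sum}

(a) Represent $a$ by $\varphi\sqcup g$.
By the disk theorem \cite[Chapter 8, \S3]{Hi76} we may assume that $\varphi=\inc$ on the ball $D^{p+1}\times D^q_-$, and that $D^m_-$ is a thin ball around it which contains no other points of the link.
Take the tube in $\Int D^m_+$.
Then the connected sum is upper.
A lower representative is obtained in the same way.

\smallskip
(b) Extend $f$ to a smooth map $F:W\to\R^m$ equal to $\inc$ for $y\in D^q_-$ (extend $f-\inc$ radially and cut it off).
Since $*\in D^q_-$, this is an embedding of $(T,M)$.
By Step 2 of \S\ref{s:vf} there is an admissible $v$ with $\lambda(F_v)=\lambda a$.
The set $U\cup D^q_-$ deformation retracts to $U$, so after a homotopy $v=v_F$ on $D^q_-$ as well.
Replace $F$ by $F_v$.
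Then $F$ is an embedding of $(T,M\cup c)$, and it represents $a$ because $(\Sigma,\lambda)$ is injective.
It is upper on $T\cup M\cup c$, and $dF=d\inc$ when $y$ is on the equator.
So it is upper on the union of $T$ and a neighbourhood of $M\cup c$.

In the same way extend $g$ to a map $G$ representing $a'$.
Then $F\natural G$ is an embedding of $(T,M\cup c)$ which extends $f\natural g$.

Let $h_t$ be the dilation from \S\ref{s:shr}, with $t$ large.
The framed links corresponding to $F$, $G$ and $F\natural G$ are their restrictions to $c\sqcup h_t(S)$.
The restriction of $\inc$ is a trivial framed link: its components bound the disjoint disks $\Cl\inc([1,\infty)e\times S^q)$ and $\inc(h_tB)$, each symmetric about the equator.
The link of $F$ differs from it only in $D^m_+$, the link of $G$ differs from it only in $D^m_-$, and the link of $F\natural G$ is obtained by making both changes.
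So the last link is the componentwise connected sum $a+a'$.
Hence $[f\natural g]=\Sigma(a+a')$.
\qed

\subsection{Appendix: Theorem \ref{t:main}.a with the original map $\overline\mu$}\label{s:app}

The complement of the standard $S^n\subset S^m$ is $S^l\times\Int D^{n+1}$.
The {\it Zeeman link} $\zeta\omega$ of $\omega:S^q\to S^l$ consists of the graph of $\omega$ over the standard $q$-sphere in $\Int D^{n+1}$, and of $S^n$.
This gives a homomorphism $\zeta:\pi_q(S^l)\to E_U$ with $\lambda\zeta=\id$ \cite[Theorem 10.1]{Ha66C}.
In \cite{Sk15} the map $\overline\mu$ is defined by $\overline\mu(\mu'\omega):=\sigma_\#\zeta\omega$.
We show that it is well-defined, and that $\overline\mu\oplus\sigma_\#$ differs from $q_\#r|_X\oplus\sigma_\#$ by an automorphism of $X\oplus K$.
So the sequence remains exact.

Let $\iota$ be the automorphism of $\pi_q(S^l)$ induced by a reflection of $S^l$.
Then $\ker(\mu'\iota)=\ker\mu'$.
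Indeed, for $p=0$ both kernels are zero.
For $p\ge1$ the rotation of $S^m$ which reverses $x_2$ and one coordinate of $\R^l$ shows that $\mu'\iota\omega$ is obtained from $\mu'\omega$ by reversing the second framing vector.

By Theorem \ref{t:link} there is a homomorphism $\theta:\pi_q(S^l)\to L$ with $\Sigma\theta=0$ and $\lambda\theta=\id$.
By \S\ref{s:vf} the class $\theta\omega$ is represented by $\inc_v$ for an admissible field $v$.
Regard $v$ as a map $S^q\to S^l$; then the framed component of $\theta\omega$ is $\mu'[v]$.
Consider the link $(*)$ for $\inc_v$.
Its second component bounds the ball $P:=\Cl(S^{n+1}-\inc(B'))$, so it is unknotted and its complement is $S^l\times\Int P$.
The first component is the graph of $v$ over the sphere $\inc((1+\varepsilon)e\times S^q)$, which bounds a disk in $\Int P$.
Hence $[v]$ is $\omega$ or $\iota\omega$, depending on orientation conventions.
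For $p\ge1$ all $(q+1)$-disks in $\Int P$ are isotopic, so the link is a Zeeman link, namely $\zeta\omega$.

Thus in the decomposition $L=E^m(W)\oplus E_U\oplus E^m(S^n)$ we have
$$\theta\omega=(\mu_1\omega,\ \zeta\omega+\delta\omega,\ 0),$$
where $\mu_1$ is $\mu'$ or $\mu'\iota$, and $\delta:\pi_q(S^l)\to K$ is a homomorphism which is zero for $p\ge1$.
Since $\mu'$ is injective for $p=0$, for every $p$ the map $\delta$ vanishes on $\ker\mu'=\ker\mu_1$.
Now $\Sigma\theta=0$ gives
$$\sigma_\#\zeta\omega=-q_\#r\mu_1\omega-\sigma_\#\delta\omega.$$
So $\overline\mu$ is well-defined.
The required automorphism of $X\oplus K$ is $(\mu'\omega,\kappa)\mapsto(-\mu_1\omega,\ \kappa-\delta\omega)$.
\qed

\end{document}
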